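\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\mbR}{\mathbb R}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcR}{\mathcal R}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Coef}{\mathrm{Coef}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pix}{\mathrm{Pix}}
\newcommand{\sD}{\mathsf D}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sG}{\mathsf G}
\newcommand{\bD}{\mathbf D}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bH}{\mathbf H}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title[The $n$-point function in the Chow ring]{The $n$-point function in the Chow ring and for all cohomological field theories}
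\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buryak wrote the generating series of the top intersection numbers of $\psi$-classes as a Gaussian integral of a sum over permutations. We lift this formula from numbers to the Chow ring, in all degrees. The class $\prod(1-x_i\psi_i)^{-1}$ is obtained from the same sum, with the products of hyperbolic sines replaced by iterated commutators of double ramification cycles. This expresses the $n$-point function of an arbitrary cohomological field theory with unit through integrals that contain no $\psi$-classes. We also prove a second Gaussian formula for the same class, which has the form of a vacuum expectation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\oM_{g,n}$ be the moduli space of stable complex curves and let $\psi_1,\ldots,\psi_n$ be its cotangent line classes. Their top intersection numbers are collected in the $n$-point function
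$$
\mcF(x_1,\ldots,x_n):=\sum_{\substack{g\ge 0\\2g-2+n>0}}\int_{\oM_{g,n}}\prod_{i=1}^n\frac{1}{1-x_i\psi_i}.
$$
Put $X:=\sum x_i$ and $\zeta(z):=e^{z/2}-e^{-z/2}$. For a polynomial $f(a_1,\ldots,a_n)$ and $x_1,\ldots,x_n>0$ put
$$
\sG[f]:=\frac{1}{\prod\sqrt{2\pi x_i}}\int_{\mbR^n}e^{-\sum\frac{a_i^2}{2x_i}}f(\sqrt{-1}a)\,da.
$$
We apply $\sG$ to power series termwise. Using double ramification cycles, A.~Buryak~\cite{Bur17} proved that
\begin{gather}\label{eq:Buryak}
X\mcF(x_1,\ldots,x_n)+\frac{\delta_{n,1}}{x_1}+\delta_{n,2}=e^{\frac{X^3}{24}}\,\sG[P_n],
\end{gather}
where $P_1:=1/x_1$ and, for $n\ge 2$,
\begin{gather}\label{eq:Pn}
P_n:=\sum_{\substack{\sigma\in S_n\\\sigma(1)=1}}x'_2\cdots x'_{n-1}\prod_{j=1}^{n-1}\frac{\zeta\big((a'_1+\cdots+a'_j)x'_{j+1}-a'_{j+1}(x'_1+\cdots+x'_j)\big)}{a'_jx'_{j+1}-a'_{j+1}x'_j}.
\end{gather}
Here $a'_j:=a_{\sigma(j)}$ and $x'_j:=x_{\sigma(j)}$.

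Other closed formulas for $\mcF$ appear in~\cite{Oko02,BH07,BDY16,EM22}, and in~\cite{AHS19} formula~\eqref{eq:Buryak} was identified with that of Okounkov. There are analogues for several special theories, such as linear Hodge integrals and $r$-spin numbers~\cite{OP06,Hoc23,ABDKS23}. All of these are identities between numbers. Buryak suggested that his method should also apply to more general Gromov--Witten invariants. To treat every target at once one needs a formula for the class $\prod(1-x_i\psi_i)^{-1}$ itself, of which~\eqref{eq:Buryak} sees only the top degree part. In this paper we give two such formulas.

We need some notation. Let $R^*(\oM_{g,n})$ be the tautological subring of the Chow ring with complex coefficients. It is finite dimensional. The double ramification cycle $\DR_g(w_1,\ldots,w_m)\in R^g(\oM_{g,m})$ is a polynomial of degree at most $2g$ on the hyperplane $\sum w_j=0$. Denote by $\sD_g(w_1,\ldots,w_m)$ its homogeneous part of degree $2g$. We allow the weights $w_j$ to be real.

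Fix real numbers $a_1,\ldots,a_n$ and let $I\subset\{1,\ldots,n\}$. An \emph{$I$-family} $F$ is a collection of classes
$$
F_g(w_1,\ldots,w_m)\in R^*(\oM_{g,|I|+m}),\qquad 2g-2+|I|+m>0,\qquad\sum_{i\in I}a_i+\sum_{j=1}^m w_j=0,
$$
that is continuous in $w$ and $S_m$-equivariant. The first $|I|$ marked points are labeled by $I$. The basic example is $\bD^I_g(w):=\sD_g(a_I,w)$, where $a_I:=(a_i)_{i\in I}$. The bracket of an $I$-family $F$ and a $J$-family $F'$, with $I\cap J=\emptyset$, is the $(I\cup J)$-family
\begin{multline}\label{eq:bracket}
[F,F']_g(w):=\sum_{M\sqcup M'=\{1,\ldots,m\}}\;\sum_{\substack{p\ge 1\\h+h'+p-1=g}}\frac{\eps}{p!}\times\\
\times\int_{\substack{k_1,\ldots,k_p>0\\k_1+\cdots+k_p=|s|}}k_1\cdots k_p\;F_h(w_M,-\eps k)\boxtimes F'_{h'}(w_{M'},\eps k)\,dk_1\cdots dk_{p-1}.
\end{multline}
Here $s:=\sum_{i\in I}a_i+\sum_{j\in M}w_j$ and $\eps$ is the sign of $s$. The symbol $\boxtimes$ denotes the push-forward under the map that glues two curves at their last $p$ points. Terms with an unstable factor are omitted.

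We adjoin symbols $\alpha_1,\ldots,\alpha_n$ with
$$
[\alpha_i,\alpha_j]:=0,\qquad[\alpha_i,F]_g(w)=-[F,\alpha_i]_g(w):=a_iF_g(a_i,w),
$$
where the point of weight $a_i$ receives the label $i$. A bracket in which some label occurs twice is zero. This defines a Lie algebra $\mathfrak g$ (Lemma~\ref{lemma:Lie}).

Let $\chi$ be the operator that multiplies a class on $\oM_{g,N}$ by $2g-2+N$. For $a_i\ne 0$ put
$$
\mcR(F):=\chi^{-1}[F,\chi\bD^\emptyset],\qquad\mcE_i:=\sum_{d\ge 0}\left(\frac{x_i}{a_i}\right)^d\mcR^d(\alpha_i).
$$
Only the terms with $d\le 2g-2+N$ contribute on $\oM_{g,N}$. For generic $a$ and $x$ we define, in parallel with~\eqref{eq:Pn},
\begin{gather}\label{eq:main definition}
\bP_1:=\frac{\mcE_1}{x_1},\qquad\bP_n:=\sum_{\substack{\sigma\in S_n\\\sigma(1)=1}}x'_2\cdots x'_{n-1}\frac{[\cdots[[\mcE_{\sigma(1)},\mcE_{\sigma(2)}],\mcE_{\sigma(3)}],\cdots,\mcE_{\sigma(n)}]}{\prod_{j=1}^{n-1}(a'_jx'_{j+1}-a'_{j+1}x'_j)},\quad n\ge 2.
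\end{gather}
Denote by $\pi_k$ the map forgetting the last $k$ marked points, and let $A:=\sum a_i$ and $B:=\sum b_j$.

\begin{theorem}\label{theorem:main}
Let $g\ge 0$, $n\ge 1$ and $2g-1+n>0$. The classes $(\bP_n)_g(w)$ are polynomials in $a$, $w$ and $x$, and in $R^*(\oM_{g,n+1})$ we have
\begin{gather}\label{eq:main formula}
\prod_{i=1}^n\frac{1}{1-x_i\psi_i}=\sum_{k=0}^g\frac{1}{k!}\,\sG\left[\Coef_{b_1^2\cdots b_k^2}\,\pi_{k*}(\bP_n)_g(-A-B,b_1,\ldots,b_k)\right].
\end{gather}
\end{theorem}

The right-hand side of~\eqref{eq:main formula} is built from double ramification cycles by gluing and forgetting points, without any multiplication by $\psi$-classes. If $2g-2+n>0$, then forgetting the last point turns the left-hand side into $X\prod(1-x_i\psi_i)^{-1}$, so we also get a formula on $\oM_{g,n}$. The top degree part of~\eqref{eq:main formula} gives~\eqref{eq:Buryak}; see Section~\ref{section:examples}.

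The other degrees are what is needed for a general target. Let $c_{g,m}\colon V^{\otimes m}\to H^*(\oM_{g,m})$ be a cohomological field theory (CohFT) with unit $\mathbf 1$. We do not assume that it is semisimple or homogeneous. For $m,n\ge 1$ consider
$$
\mcF^c_g(v;x):=\int_{\oM_{g,n}}\frac{c_{g,n}(v_1,\ldots,v_n)}{\prod(1-x_i\psi_i)},\qquad\sD^c_g(w):=\int_{\oM_{g,m}}\sD_g(w)\,c_{g,m}\in(V^*)^{\otimes m}.
$$
Define $\bP^c_n$ by~\eqref{eq:main definition}, with the tensors $\sD^c_g$ in place of the classes $\sD_g$ and contraction by the inverse metric in place of $\boxtimes$.

\begin{corollary}\label{corollary:CohFT}
For every CohFT with unit and $2g-2+n>0$ we have
$$
X\mcF^c_g(v;x)=\sum_{k=0}^g\frac{1}{k!}\,\sG\left[\Coef_{b_1^2\cdots b_k^2}(\bP^c_n)_g(-A-B,b_1,\ldots,b_k)(v_1,\ldots,v_n,\mathbf 1,\ldots,\mathbf 1)\right].
$$
Two CohFTs with the same space $V$, metric and unit have the same functions $\mcF^c_g$ if and only if they have the same tensors $\sD^c_g$.
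\end{corollary}

Thus the formula uses no more information than it produces. It does not, of course, evaluate the tensors $\sD^c_g$, which depend on the theory. For the Gromov--Witten theory of a smooth projective variety the functions $\mcF^c_g$ generate the ancestor invariants. The descendant invariants are obtained from them by a known $x_i$-dependent linear change of the vectors $v_i$~\cite{KM98}.

Our second formula has no poles and is a convergent integral over real weights. Let $\sQ_g^{(d)}(w)$ be the homogeneous part of degree $2d$ in $w$ of Pixton's class of codimension $d$, which we recall in Section~\ref{section:DR}. Put
$$
\sQ_g:=\sQ_g^{(0)}+\sQ_g^{(1)}+\cdots+\sQ_g^{(g)}=1+\cdots+\sD_g.
$$
Equivalently, $k!\,\sQ_g^{(g-k)}$ is the coefficient of $b_1^2\cdots b_k^2$ in the push-forward of $\sD_g$ with $k$ forgotten points of weights $b_1,\ldots,b_k$.

A \emph{flow graph} of type $(g,n)$ is a connected graph $\Gamma$ on the vertices $1,\ldots,n$, without loops, together with genera $g_i\ge 0$ such that $\sum g_i+h^1(\Gamma)=g$. The leg $i$ is attached to the vertex $i$. If $p_{ij}$ edges join $i$ and $j$, we put $|\Aut\,\Gamma|:=\prod_{i<j}p_{ij}!$. Assign a flow $w_e>0$ to each edge $e$. An edge joining $i<j$ has weight $-w_e$ at $i$ and weight $w_e$ at $j$. The leg $i$ gets the weight $a_i$ for which the weights at the vertex $i$ sum to zero. Put
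$$
V_i:=e^{-\frac{a_i^2}{2x_i}}\,\frac{\sQ_{g_i}(\text{weights at the vertex }i)}{1-x_i\psi_i}.
$$
A vertex of genus $0$ with only one edge and one leg is unstable, and for it we put $V_i:=x_i^{-1}e^{-a_i^2/2x_i}$. The gluing map $\xi_\Gamma$ deletes such a vertex and takes the other end of its edge as the $i$-th marked point.

\begin{theorem}\label{theorem:flows}
Let $n\ge 1$, $2g-2+n>0$ and $x_1,\ldots,x_n>0$. In $R^*(\oM_{g,n})$ we have
\begin{gather}\label{eq:flow formula}
\prod_{i=1}^n\frac{1}{1-x_i\psi_i}=\sum_\Gamma\frac{1}{|\Aut\,\Gamma|}\int_{\mbR_{>0}^{E(\Gamma)}}\xi_{\Gamma*}(V_1\cdots V_n)\prod_{e\in E(\Gamma)}w_e\,dw_e,
\end{gather}
where the sum is over the flow graphs of type $(g,n)$.
\end{theorem}

This is the Wick expansion of a connected vacuum expectation of $n$ bosonic operators, each depending on a single variable $x_i$. For the trivial CohFT, formulas of this shape go back to~\cite{Oko02,OP06}, and they also come from $x$--$y$ duality~\cite{Hoc23}. Theorem~\ref{theorem:flows} provides one for every CohFT.

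Let us say what was known on the level of cycles and which ideas we borrow. Algorithms that eliminate $\psi$-classes by means of covers of the projective line or Pixton's relations were given in~\cite{Ion02,SZ08,CJWZ17,JW26}; see also~\cite{Cos06}. The relations of~\cite{BGR17,BLS24} compare $\psi$-monomials of high degree, corrected by boundary terms, with the classes $\lambda_g\DR_g$. We are not aware of an earlier version of~\eqref{eq:Buryak} that is valid in all degrees. The bracket~\eqref{eq:bracket} and the operator $\mcR$ are Chow-valued forms of the commutator and of the recursion in the quantum double ramification hierarchy of Buryak and Rossi~\cite{BR16}. Sums of double ramification cycles over graphs with one leg at each vertex occur in~\cite{ObP18}.

The plan of the proofs is as follows. In Section~\ref{section:DR} we solve the splitting relations of~\cite{BSSZ15} in the Lie algebra $\mathfrak g$. We then extend them from $\sD_g$ to all the classes $\sQ_g^{(d)}$, where they become a differential equation. In Section~\ref{section:main} we deduce Theorem~\ref{theorem:main} by the method of forgotten points from~\cite{Bur17}. In Section~\ref{section:flows} we obtain Theorem~\ref{theorem:flows} by integrating the differential equation against a Gaussian. Section~\ref{section:examples} contains examples.


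\section{Double ramification cycles}\label{section:DR}

For integers $w_1,\ldots,w_N$ with sum zero consider the expression
$$
\sum_{\Gamma,\omega}\frac{r^{-h^1(\Gamma)}}{|\Aut\,\Gamma|}\,\xi_{\Gamma*}\Bigg[\prod_{i=1}^Ne^{\frac12w_i^2\psi_i}\prod_{(h,h')\in E(\Gamma)}\frac{1-e^{-\frac12\omega(h)\omega(h')(\psi_h+\psi_{h'})}}{\psi_h+\psi_{h'}}\Bigg].
$$
Here $\Gamma$ runs over the stable graphs of type $(g,N)$, and $\omega$ over the weightings modulo $r$ with values in $\{0,\ldots,r-1\}$, as in~\cite{JPPZ17}. For large $r$ this is a polynomial in $r$. The codimension $d$ part of its constant term is Pixton's class $\Pix_g^{(d)}(w)$. We use the following known facts.

\begin{itemize}
\item[(a)] The class $\Pix_g^{(d)}(w)$ is a polynomial in $w$ of degree at most $2d$ (\cite{Pix23}; see also~\cite{Spe24,BMP25}). It equals $1$ for $d=0$, equals $\DR_g(w)$ for $d=g$~\cite{JPPZ17}, and vanishes for $d>g$~\cite{CJ18}.

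\item[(b)] On the divisor where the points $i$ and $j$ form a rational tail, $\Pix_g^{(d)}(w)$ restricts to the same class with these two points replaced by one point of weight $w_i+w_j$. Indeed, after multiplication by $r^g\prod e^{-r|w_i|\psi_i/2}$, the sum above is Givental's graph sum for the group algebra of $\mathbb Z/r$ with a diagonal $R$-matrix, so it satisfies the gluing axiom.

\item[(c)] If $2g-2+N>0$, then the polynomial $\pi_{1*}\Pix_g^{(d)}(w_1,\ldots,w_N,b)$ is divisible by $b^2$. The value of the quotient at $b=0$ is $(g+1-d)\Pix_g^{(d-1)}(w_1,\ldots,w_N)$~\cite[Theorem~7.1]{BMP25}.

\item[(d)] For nonzero integer weights we have
\begin{multline*}
(2g-2+N)\,w_1\psi_1\DR_g(w)=\\
=\sum\eps\,(2h'-2+|M'|+p)\,\frac{k_1\cdots k_p}{p!}\,\DR_h(w_M,-\eps k)\boxtimes\DR_{h'}(w_{M'},\eps k).
\end{multline*}
The sum is over $M\sqcup M'=\{1,\ldots,N\}$ with $1\in M$, over $p\ge 1$ and $h+h'+p-1=g$ with both factors stable, and over positive integers $k_1,\ldots,k_p$ with sum $|s|$. Here $s=\sum_{j\in M}w_j$ and $\eps$ is its sign. This is~\cite[Theorem~4]{BSSZ15}; see also~\cite[Section~4.1]{CMS24}.
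\end{itemize}

Taking homogeneous parts, we see that (b) and (c) also hold for $\sQ_g^{(d)}$. Note that $\sQ_g(0,\ldots,0)=1$.

\begin{lemma}\label{lemma:Lie}
The bracket on $\mathfrak g$ is a Lie bracket.
\end{lemma}
\begin{proof}
Exchanging $F$ and $F'$ in~\eqref{eq:bracket} changes the sign of $s$, so the bracket is skew-symmetric.

Let $F_1,F_2,F_3$ be families with disjoint sets of labels. For an ordering $i,j,l$ of $1,2,3$ define a family $(ijl)$ as follows. Sum over the connected stable graphs without loops that have three vertices, decorated by $F_1,F_2,F_3$. Let each edge $e$ carry a flow $k_e>0$ from the earlier vertex to the later one, so that the weights at each vertex sum to zero. Integrate the glued class against $\prod k_e/|\Aut|$. The measure is the Lebesgue measure in the flows outside a spanning tree, which does not depend on the tree.

In $(123)-(213)$ the graphs with no edge between $F_1$ and $F_2$ cancel. What remains is the part of $[[F_1,F_2],F_3]$ in which the outer bracket has $\eps=1$. The part with $\eps=-1$ is found in the same way, and we get
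$$
[[F_1,F_2],F_3]=(123)-(213)-(312)+(321).
$$
The cyclic sum of this expression is zero. Finally, the operators $[\alpha_i,\cdot\,]$ commute with each other. They are derivations of~\eqref{eq:bracket}, because the point of weight $a_i$ lies either in $M$ or in $M'$.
\end{proof}

We abbreviate $\bD^{\{i\}}$ and $\bD^{\{i,j\}}$ to $\bD^i$ and $\bD^{ij}$, and similarly for other families.

\begin{lemma}\label{lemma:splitting}
For $i\ne j$ we have
\begin{align}
a_i\psi_i\bD^i&=\mcR(\bD^i),\label{eq:one psi}\\
(a_i\psi_i-a_j\psi_j)\bD^{ij}&=[\bD^i,\bD^j].\label{eq:two psi}
\end{align}
\end{lemma}
\begin{proof}
Apply (d) to the weights $tw$, divide by $t^{2g+1}$ and let the integer $t$ tend to infinity. Since $2h+2h'+p+(p-1)=2g+1$, the sums over $k$ are Riemann sums for the integrals in~\eqref{eq:bracket}. This proves~\eqref{eq:one psi} for nonzero integer weights. By homogeneity and continuity it holds for all real weights.

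Now write this relation for the points $i$ and $j$ of the same class and subtract. The terms with $i$ and $j$ on the same component cancel. A term that separates them gets the coefficient
$$
(2h-2+|M|+p)+(2h'-2+|M'|+p)=2g-2+N.
$$
Dividing by $2g-2+N$, we obtain~\eqref{eq:two psi}.
\end{proof}

The next proposition lifts the main formula of~\cite{BSSZ15} to the Chow ring.

\begin{proposition}\label{proposition:P}
We have
$$
(\bP_n)_g(w)=\frac{\sD_g(a_1,\ldots,a_n,w)}{\prod_{i=1}^n(1-x_i\psi_i)}.
$$
\end{proposition}
\begin{proof}
Put $u_i:=a_i/x_i$. For a nonempty subset $K\subset\{1,\ldots,n\}$ define
$$
\bH^K:=\frac{\bD^K}{\prod_{i\in K}(1-x_i\psi_i)}\quad\text{if $|K|\ge 2$},\qquad\bH^i:=\frac{\alpha_i}{x_i}+\frac{\bD^i}{1-x_i\psi_i}.
$$
By definition, $\mcR(\alpha_i)=a_i\bD^i$. Multiplication by $\psi_i$ commutes with gluing, so~\eqref{eq:one psi} gives $\mcR^{d+1}(\alpha_i)=a_i^{d+1}\psi_i^d\bD^i$. Hence $\mcE_i=x_i\bH^i$, which settles the case $n=1$.

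Take distinct $i,j\in K$. Since $u_i=a_i\psi_i+u_i(1-x_i\psi_i)$, we have
$$
(u_i-u_j)\bH^K=(a_i\psi_i-a_j\psi_j)\bH^K+u_i(1-x_i\psi_i)\bH^K-u_j(1-x_j\psi_j)\bH^K.
$$
We expand the first term by~\eqref{eq:two psi}. The second term equals $[\alpha_i/x_i,\bH^{K\setminus\{i\}}]$, and the third, with its sign, equals $[\bH^{K\setminus\{j\}},\alpha_j/x_j]$. Together they give
\begin{gather}\label{eq:recursion}
(u_i-u_j)\bH^K=\sum_{\substack{I\sqcup J=K\\i\in I,\,j\in J}}[\bH^I,\bH^J].
\end{gather}

We solve this recursion in the free associative algebra on $y_1,\ldots,y_n$. Guided by the symmetric form of $P_n$ in~\cite{AHS19}, put
$$
T^K:=\sum\frac{y_{i_1}\cdots y_{i_l}}{(u_{i_1}-u_{i_2})\cdots(u_{i_{l-1}}-u_{i_l})},
$$
where the sum is over all orderings $i_1,\ldots,i_l$ of $K$. If $i$ precedes $j$ in an ordering, then $u_i-u_j$ is the sum of the factors of the denominator that lie between $i$ and $j$. If $j$ precedes $i$, it is minus this sum. Cancelling one such factor cuts the word in two. Therefore the elements $T^K$ also satisfy~\eqref{eq:recursion}. By induction on $|K|$, the element $T^K$ is a Lie polynomial, and its value at $y_i=\bH^i$ is $\bH^K$.

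The multilinear Lie polynomials in $y_1,\ldots,y_n$ are spanned by the commutators
$$
[\cdots[y_{\sigma(1)},y_{\sigma(2)}],\cdots,y_{\sigma(n)}],\qquad\sigma(1)=1.
$$
The only word beginning with $y_1$ in such a commutator is $y_{\sigma(1)}\cdots y_{\sigma(n)}$. Reading off the coefficients of these words in $T^{\{1,\ldots,n\}}$, we find
$$
\bH^{\{1,\ldots,n\}}=\sum_{\sigma(1)=1}\frac{[\cdots[\bH^{\sigma(1)},\bH^{\sigma(2)}],\cdots,\bH^{\sigma(n)}]}{\prod_{j=1}^{n-1}(u_{\sigma(j)}-u_{\sigma(j+1)})}.
$$
This is $\bP_n$, because $\mcE_i=x_i\bH^i$ and $a_ix_j-a_jx_i=x_ix_j(u_i-u_j)$.
\end{proof}

We now extend~\eqref{eq:two psi} to lower codimension. Let $\bQ^I_g(w):=\sQ_g(a_I,w)$. The vector field $\partial:=\partial_{a_i}-\partial_{a_j}$ preserves the sum of the weights, so it acts on $\bQ^{ij}$.

\begin{proposition}\label{proposition:ODE}
For $i\ne j$ we have
\begin{gather}\label{eq:ODE}
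(a_i\psi_i-a_j\psi_j-\partial)\,\bQ^{ij}=[\bQ^i,\bQ^j].
\end{gather}
\end{proposition}
\begin{proof}
Fix $g$. The codimension $d$ part of the difference of the two sides is
$$
E^{(d)}:=(a_i\psi_i-a_j\psi_j)\sQ_g^{(d-1)}-\partial\sQ_g^{(d)}-[\bQ^i,\bQ^j]_g^{(d)}.
$$
A term $\sQ_h^{(e)}\boxtimes\sQ_{h'}^{(e')}$ of the bracket has codimension $e+e'+p\le h+h'+p=g+1$. Hence $E^{(d)}=0$ for $d>g+1$, and $E^{(g+1)}=0$ by~\eqref{eq:two psi}.

Suppose that $1\le d\le g+1$ and that $E^{(d)}=0$ for any number of marked points. We prove that $E^{(d-1)}$ vanishes at the weights $(a_i,a_j,w)$. To do so, we take $E^{(d)}$ at the weights $(a_i,a_j-b,w,b)$, apply $\pi_{1*}$, and compute the three terms modulo $o(b^2)$ as $b\to 0$. Put
$$
q(b):=\sQ_g^{(d-1)}(a_i+b,a_j-b,w).
$$

The difference $\psi_i-\pi_1^*\psi_i$ is the divisor where $i$ and the last point form a rational tail, and the same holds for $j$. By (b) and (c), the first term gives
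$$
(g+2-d)\,b^2(a_i\psi_i-a_j\psi_j)\sQ_g^{(d-2)}+a_iq(b)-(a_j-b)q(0).
$$
By (c), the class $\partial\sQ_g^{(d)}$ gives
$$
(g+1-d)\,b^2\,\partial\sQ_g^{(d-1)}.
$$

In the bracket, each of the two components contains $i$ or $j$. A component is therefore contracted by $\pi_1$ only if it is a rational tail carrying just the last point and one of $i,j$. These two terms give $(a_i+b)q(b)-a_jq(0)$. In all other terms we apply (c) to the component with the last point, and use that each integral in~\eqref{eq:bracket} is continuous in the weights. A term $\sQ_h^{(e)}\boxtimes\sQ_{h'}^{(e')}$ with $e+e'+p=d-1$ then appears with the factor
$$
b^2\big((h-e)+(h'-e')\big)=(g+2-d)\,b^2.
$$
So the bracket gives
$$
(g+2-d)\,b^2\,[\bQ^i,\bQ^j]_g^{(d-1)}+(a_i+b)q(b)-a_jq(0).
$$

The terms containing $q$ contribute $-b(q(b)-q(0))=-b^2\,\partial\sQ_g^{(d-1)}+o(b^2)$ to $\pi_{1*}E^{(d)}$. We conclude that
$$
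0=\pi_{1*}E^{(d)}=(g+2-d)\,b^2E^{(d-1)}+o(b^2).
$$
Since $g+2-d>0$, this gives $E^{(d-1)}=0$.
\end{proof}


\section{Proof of Theorem~\ref{theorem:main}}\label{section:main}

We first compute the effect of the forgotten points, and then deduce the theorem and its corollary.

\subsection{Forgotten points}

Let $m\ge 1$ and $2g-2+n+m>0$. We regard $a_1,\ldots,a_n,w_2,\ldots,w_m$ as independent variables and put
$$
w_1:=-A-w_2-\cdots-w_m,\qquad\Delta:=\frac12\sum_{i=1}^nx_i\partial_{a_i}^2,\qquad\Psi:=\prod_{i=1}^n\frac{1}{1-x_i\psi_i}.
$$

\begin{lemma}\label{lemma:heat}
In $R^*(\oM_{g,n+m})$ we have
$$
\sum_{k=0}^g\frac{1}{k!}\Coef_{b_1^2\cdots b_k^2}\,\pi_{k*}\big(\Psi\,\sD_g(a,w_1-B,w_2,\ldots,w_m,b_1,\ldots,b_k)\big)=\Psi\,e^\Delta\sQ_g(a,w).
$$
\end{lemma}
\begin{proof}
Write $Q_k^{(d)}:=\sQ_g^{(d)}(a,w_1-B,w_2,\ldots,w_m,b_1,\ldots,b_k)$. Let $k\ge 1$, and let $\delta_i$ be the divisor where $i$ and the last point form a rational tail. We have $\psi_i^l=\pi_1^*\psi_i^l+\delta_i\,\pi_1^*\psi_i^{l-1}$ for $l\ge 1$, and the divisors $\delta_i$ are disjoint. Therefore
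\begin{gather}\label{eq:string}
\Psi=\Big(1+\sum_{i=1}^nx_i\delta_i\Big)\pi_1^*\Psi.
\end{gather}
By (b), the restriction of $Q_k^{(d)}$ to $\delta_i$ is $Q_{k-1}^{(d)}$ with $a_i$ replaced by $a_i+b_k$. Together with (c) this gives
$$
\Coef_{b_k^2}\,\pi_{1*}\big(\Psi\,Q_k^{(d)}\big)=\Psi\left((g+1-d)\,Q_{k-1}^{(d-1)}+\Delta Q_{k-1}^{(d)}\right).
$$
The operation on the left commutes with $\Delta$. Starting from $d=g$ and applying it $k$ times, we obtain
$$
\Coef_{b_1^2\cdots b_k^2}\,\pi_{k*}\big(\Psi\,Q_k^{(g)}\big)=\Psi\sum_{l=0}^k\binom{k}{l}\,l!\,\Delta^{k-l}Q_0^{(g-l)}.
$$
For $k>g$ this is zero, since $Q_0^{(g-l)}$ has degree $2g-2l$. It remains to divide by $k!$ and sum over all $k\ge 0$.
\end{proof}

\subsection{The Gaussian integral}

The polynomiality of $(\bP_n)_g(w)$ follows from Proposition~\ref{proposition:P}. Comparing the values on monomials, we see that
$$
\sG[f]=\big(e^{-\Delta}f\big)\big|_{a=0}
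$$
for every polynomial $f$. By Proposition~\ref{proposition:P} and Lemma~\ref{lemma:heat} with $m=1$, the right-hand side of~\eqref{eq:main formula} equals
$$
\Psi\,\sG\big[e^\Delta\sQ_g(a,-A)\big]=\Psi\,\sQ_g(0,\ldots,0)=\Psi.
$$
Theorem~\ref{theorem:main} is proved.

\subsection{Cohomological field theories}

To prove Corollary~\ref{corollary:CohFT}, pair both sides of~\eqref{eq:main formula} with
$$
c_{g,n+1}(v_1,\ldots,v_n,\mathbf 1)=\pi_1^*c_{g,n}(v_1,\ldots,v_n).
$$
By~\eqref{eq:string}, the left-hand side gives $X\mcF^c_g(v;x)$. On the right-hand side, the projection formula and the unit axiom put the unit at each forgotten point. The gluing axioms then turn a glued product of classes $\sD_h$ into the corresponding contraction of the tensors $\sD^c_h$. This proves the formula and shows that the tensors $\sD^c_g$ determine the functions $\mcF^c_g$.

Conversely, Pixton's formula writes $\sD_g$ as a combination of strata decorated by $\psi$-classes only. By the gluing axioms, $\sD^c_g$ is therefore a combination of contractions of coefficients of the functions $\mcF^c_h$. The corollary is proved.


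\section{Proof of Theorem~\ref{theorem:flows}}\label{section:flows}

\subsection{Reduction to removing one vertex}

For $1\le m\le n$ define a class $Z_m\in R^*(\oM_{g,n})$ by the right-hand side of~\eqref{eq:flow formula}, with the following change. The vertices are $1,\ldots,m$, and the legs $m+1,\ldots,n$ have weight zero and are attached to arbitrary vertices. As before, a vertex is unstable if it has genus $0$, one edge and one leg.

The class $Z_n$ is the right-hand side of~\eqref{eq:flow formula}, and
$$
Z_1=\frac{\sQ_g(0,\ldots,0)}{1-x_1\psi_1}=\frac{1}{1-x_1\psi_1}.
$$
It is therefore enough to prove that
\begin{gather}\label{eq:step}
(1-x_m\psi_m)Z_m=Z_{m-1},\qquad 2\le m\le n.
\end{gather}

Fix $m$. For $t\ge 0$ let $Y(t)$ be defined as $Z_{m-1}$, but with the leg $m$ of weight $-t$. Thus $Y(0)=Z_{m-1}$.

For $t>0$ and $0\le j\le m-1$ let $Y_j(t)$ be the analogous sum over the graphs with the ordered set of vertices
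$$
1,\ldots,j,\,*,\,j+1,\ldots,m-1.
$$
Edges again flow from earlier vertices to later ones. The vertex $*$ is required to be stable and to carry the leg $m$, of weight $-t$. It is decorated by the class $\sQ_{g_*}$ alone, with no exponential and no denominator. The weights at $*$ must sum to zero. This determines the flow through one edge $e$ at $*$, and we omit $dw_e$ from the measure; the choice of $e$ does not matter.

In all these sums, the total flow that leaves an initial segment of the vertices equals the sum of the weights of its legs. Hence $w_e\le t+\sum|a_i|$ for every edge, where $t=0$ in the case of $Z_m$. It follows that all the integrals converge absolutely and grow at most polynomially in $t$, and that $Y(t)$ may be differentiated under the integral sign.

\subsection{Integration by parts}

\begin{lemma}\label{lemma:Y}
For $t>0$ we have $t\psi_mY(t)-Y'(t)=Y_{m-1}(t)$.
\end{lemma}
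\begin{proof}
Consider a graph contributing to $Y(t)$, and let $j$ be the vertex with the leg $m$. This vertex is stable. For fixed flows only the factor $V_j$ depends on $t$, and $da_j/dt=1$, $da_m/dt=-1$. By Proposition~\ref{proposition:ODE},
$$
\Big(a_j\psi_j+t\psi_m-\frac{d}{dt}\Big)\bQ^{jm}=[\bQ^j,\bQ^m].
$$
Since $\frac{d}{dt}e^{-a_j^2/2x_j}=-\frac{a_j}{x_j}e^{-a_j^2/2x_j}$, we obtain
\begin{gather}\label{eq:vertex}
\Big(t\psi_m-\frac{d}{dt}\Big)V_j=\frac{a_j}{x_j}\,e^{-\frac{a_j^2}{2x_j}}\,\bQ^{jm}+\frac{e^{-\frac{a_j^2}{2x_j}}}{1-x_j\psi_j}\,[\bQ^j,\bQ^m].
\end{gather}
Here the families are taken in genus $g_j$ and evaluated at the other weights of the vertex.

The second term of~\eqref{eq:vertex} splits the vertex into two stable vertices $j$ and $*$, joined by $p\ge 1$ edges. The first term is the splitting in which $j$ is unstable and is joined to $*$ by an edge with flow $|a_j|$. In both cases the sign is plus if the new edges flow from $j$ to $*$, and minus if they flow from $*$ to $j$. The old edges keep their directions. Distributing the $p_{lj}$ old edges between $j$ and $*$ turns the factor $1/p_{lj}!$ into the symmetry factors of the new graph.

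Conversely, let $j$ and $*$ be consecutive vertices of a graph that are joined by at least one edge. Merging them and contracting all the edges between them gives a unique graph of $Y(t)$. The graphs with no edge between $j$ and $*$ contribute equally to $Y_j(t)$ and $Y_{j-1}(t)$. Hence the graphs of $Y(t)$ with the leg $m$ at the vertex $j$ contribute exactly $Y_j(t)-Y_{j-1}(t)$ to $t\psi_mY(t)-Y'(t)$.

The sum over $j$ is $Y_{m-1}(t)-Y_0(t)$. In $Y_0(t)$ the vertex $*$ comes first, so all its weights are nonpositive and one of them is $-t$. They cannot sum to zero, and so $Y_0(t)=0$.
\end{proof}

We can now prove~\eqref{eq:step}. In $Z_m$ the vertex $m$ is the last one, so $a_m=-t$, where $t>0$ is the total flow into it.

Suppose that this vertex is unstable. Deleting it leaves a graph of $Y(t)$, and the vertex together with its edge contributes $\frac{t}{x_m}e^{-t^2/2x_m}dt$. Suppose instead that it is stable. Multiplication by $1-x_m\psi_m$ removes the denominator of $V_m$ and leaves a term of $e^{-t^2/2x_m}Y_{m-1}(t)\,dt$. Using Lemma~\ref{lemma:Y}, we get
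\begin{align*}
(1-x_m\psi_m)Z_m&=\int_0^\infty e^{-\frac{t^2}{2x_m}}\left(\Big(\frac{t}{x_m}-t\psi_m\Big)Y(t)+Y_{m-1}(t)\right)dt=\\
&=-\int_0^\infty\frac{d}{dt}\left(e^{-\frac{t^2}{2x_m}}Y(t)\right)dt=Y(0)=Z_{m-1}.
\end{align*}
Theorem~\ref{theorem:flows} is proved.


\section{Examples}\label{section:examples}

\subsection{The top degree}

Let $S(z):=\zeta(z)/z=\int_{-1/2}^{1/2}e^{tz}dt$. We use the notation of Lemma~\ref{lemma:heat} and work with formal series in $x$. By the main formula of~\cite{BSSZ15} and by~\cite[Lemma~2.1]{Bur17}, the series $\sum_g\int\Psi\,\DR_g(a,w)$ equals $X^{m-1}P_n\prod S(w_jX)/S(X)$. Here and below the unstable term with $g=0$ and $n=m=1$ is taken to be $1/x_1$. Passing to the top degree in the weights removes the factor $1/S(X)$, so
$$
\sum_g\int_{\oM_{g,n+m}}(\bP_n)_g(w)=X^{m-1}P_n\prod_{j=1}^mS(w_jX).
$$

Write $S((w_1-B)X)$ as an integral over $t$. Each forgotten point then contributes
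$$
\Coef_{b^2}\big(XS(bX)e^{-tXb}\big)=\frac{X^3}{24}+\frac{t^2X^3}{2}.
$$
So the left-hand side in Lemma~\ref{lemma:heat}, integrated and summed over $g$, is
$$
e^{\frac{X^3}{24}}X^{m-1}\prod_{j=2}^mS(w_jX)\int_{-1/2}^{1/2}e^{\frac{t^2X^3}{2}+tXw_1}P_n\,dt.
$$
The series $P_n$ is invariant under the shifts $a\mapsto a+\lambda x$. Hence
$$
e^{-\Delta}\big(e^{tXw_1}P_n\big)=e^{-\frac{t^2X^3}{2}+tXw_1}\,e^{-\Delta}P_n,
$$
and applying $e^{-\Delta}$ gives
\begin{gather}\label{eq:numbers}
\sum_g\int_{\oM_{g,n+m}}\Psi\,\sQ_g(a,w)=e^{\frac{X^3}{24}}X^{m-1}\prod_{j=1}^mS(w_jX)\;e^{-\Delta}P_n.
\end{gather}
For $m=1$ and $a=0$ this computation is the integral of~\eqref{eq:main formula}, and the result is Buryak's formula~\eqref{eq:Buryak}.

For $n=1$ formula~\eqref{eq:numbers} evaluates the vertices in Theorem~\ref{theorem:flows}. The vertex $i$ contributes $x_i^{-2}e^{x_i^3/24-a_i^2/2x_i}$, and an edge between $i$ and $j$ contributes $\zeta(wx_i)\zeta(wx_j)\,dw/w$. Parallel edges can be summed by means of the identity
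$$
\exp\left(\int_0^\infty e^{-zw}\zeta(wx_i)\zeta(wx_j)\frac{dw}{w}\right)-1=\frac{x_ix_j}{z^2-\frac{(x_i+x_j)^2}{4}}=\frac{x_ix_j}{x_i+x_j}\int_0^\infty e^{-zw}\zeta\big(w(x_i+x_j)\big)\,dw,
$$
valid for large $z$. For two points we get
$$
\mcF(x_1,x_2)+\frac1X=\frac{e^{\frac{x_1^3+x_2^3}{24}}}{x_1x_2X}\int_0^\infty e^{-\frac{w^2X}{2x_1x_2}}\zeta(wX)\,dw=\frac{e^{\frac{x_1^3+x_2^3}{24}}}{X}\sum_{k\ge 0}\frac{k!}{(2k+1)!}\left(\frac{x_1x_2X}{2}\right)^k,
$$
where $1/X$ comes from the graph with two unstable vertices. This is Dijkgraaf's two-point formula.

\subsection{An identity on $\oM_{1,2}$}

Put $\theta:=\psi_1+\psi_2$ and $\nu:=x_1x_2/X$, so that $\sQ_1(w,-w)=1+w^2\theta/2$. There are three flow graphs. The two with an unstable vertex contribute
$$
\left(\frac{1}{x_2(1-x_1\psi_1)}+\frac{1}{x_1(1-x_2\psi_2)}\right)(\nu+\nu^2\theta)=\frac{1-\nu^2\theta^2}{(1-x_1\psi_1)(1-x_2\psi_2)}.
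$$
The graph with two edges contributes a zero-cycle of degree
$$
\frac12\int_{\mbR_{>0}^2}w_1w_2\,e^{-\frac{(w_1+w_2)^2}{2\nu}}dw_1dw_2=\frac{\nu^2}{6}.
$$
Thus~\eqref{eq:flow formula} agrees with the known value $\int_{\oM_{1,2}}\theta^2=\frac16$.

\subsection{The input of Corollary~\ref{corollary:CohFT}}

The tensor $\sD^c_g$ on $\oM_{g,m}$ depends only on the part of $c_{g,m}$ of complex degree $2g-3+m$. It vanishes for $m=1$ and $g\ge 1$, since $\sD_g(0)=0$. This often leaves very little.

For the trivial CohFT the only input is $\int_{\oM_{0,3}}1=1$.

For Witten's $r$-spin class with labels $0\le\mu_j\le r-2$ the degree condition reads
$$
(r+2)(g-1)+\sum_{j=1}^m(r-\mu_j)=r.
$$
It forces $g\le 1$ and $m\le r+1$. For $r=3$ only the three-point and four-point numbers in genus $0$ remain, and Corollary~\ref{corollary:CohFT} expresses the $n$-point functions of all genera through them.

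For the double Hodge class $\big(\sum s^i\lambda_i\big)\big(\sum t^j\lambda_j\big)$, with $s$ and $t$ arbitrary, the relation $\lambda_g^2=0$ for $g\ge 1$ leaves the number $\int_{\oM_{0,3}}1$ and one integral in each positive genus. By~\cite{Bur15} it equals
$$
\sD^c_g(w,-w)=(s+t)(st)^{g-1}\frac{|B_{2g}|}{2g\,(2g)!}\,w^{2g},
$$
where $B_{2g}$ is the Bernoulli number.

\end{document}
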